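\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\UT}{\mathrm{U}T}

\begin{document}
\title[Web spaces as Scott spaces]{Web spaces as Scott spaces:\\ order-determined topologies beyond continuous domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ern\'e identified the locally compact d-spaces that are wide web spaces with the Scott spaces of continuous domains, and he characterized the associated Lawson spaces. We show that width is not needed for the order to determine the topology: a web d-space that is locally compact or compactly Choquet-complete is sober and carries the Scott topology. This yields characterizations of Lawson spaces of meet-continuous dcpos and of all web ordered compact pospaces. For quasi-Polish spaces we replace the web property by a condition that is necessary and sufficient. Consequently, the problem of Lawson and Mislove on spectra with the Scott topology is solved for all countably based continuous frames, and for all continuous frames that are coframes. Finally, we answer a question of Ern\'e by constructing wide web spaces that are not locally strongly connected.
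\end{abstract}
\maketitle

\section*{Introduction}

A domain of computation carries an order, which compares information, and a topology, which records what can be observed. One would like to know when the first determines the second. Every $T_0$ space has a \emph{specialization order}, given by $x\le y\Leftrightarrow x\in\{y\}^-$. If this order makes the space a dcpo $P$ and all open sets are Scott open, one speaks of a \emph{d-space}. Sober spaces are d-spaces. The question is then whether the space is the \emph{Scott space} $\Sigma P=(P,\sigma P)$. For locally compact sober spaces, that is, for spectra of continuous frames, this is Problem 528 of Lawson and Mislove \cite{LM}.

Ern\'e \cite{E09,E} studied three local conditions linking order and topology. A space is
\begin{itemize}
\item[--] a \emph{web space} if $\up(U\cap\dn x)$ is a neighborhood of $x$ whenever $U$ is open and $x\in U$,
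\item[--] a \emph{wide web space} if for such $x$ and $U$ there is a neighborhood of $x$ all of whose finite subsets have lower bounds in $U$,
\item[--] a \emph{C-space} if for such $x$ and $U$ there is a $u\in U$ such that $\up u$ is a neighborhood of $x$.
\end{itemize}
A space is a web space iff its topology is a coframe \cite{E09}, and a dcpo $P$ is meet-continuous iff $\Sigma P$ is a web space \cite{KLL,E09}. The C-spaces are the locally compact wide web spaces \cite[Proposition 3.1]{E}. At the center of \cite{E} stands the following fact \cite[Corollary 3.4]{E}, together with its forms for Lawson spaces \cite[Theorem 6.2]{E} and for compact pospaces \cite[Proposition 7.4]{E}:
\begin{quote}
\emph{A locally compact d-space that is a wide web space is sober, and it is the Scott space of a continuous domain.}
\end{quote}
The proofs rest on neighborhoods of the form $\up u$, which a locally compact web space need not possess. Our main result, Theorem \ref{main}, does without width, and it admits completeness as an alternative to local compactness:
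\begin{quote}
\emph{A web d-space that is locally compact or compactly Choquet-complete is sober, and it is the Scott space of a meet-continuous dcpo.}
\end{quote}
No countability, coherence or semilattice structure is assumed. In the countably based case, Theorem \ref{count} says exactly how far the web property can be weakened:
\begin{quote}
\emph{A quasi-Polish space carries the Scott topology iff, whenever $x_n\to x$, each open neighborhood of $x$ contains a lower bound of infinitely many $x_n$.}
\end{quote}
It follows that the spectrum of a countably based continuous frame $L$ is a Scott space iff the Scott topology and the weak upper topology of the dual lattice $L^{\rm op}$ agree.

The closest earlier results are these. Lawson \cite{La73} proved that the topology of a compact semilattice is determined by its order, computing closures by iterated monotone limits. He \cite{He}, extending work of He and Zhang \cite{HZ}, recently proved that a meet-continuous dcpo with locally compact Scott space is sober. There the topology is assumed to be the Scott topology, whereas here this is the main conclusion. We borrow two ideas from these papers: the selection of ascending sequences by relatively closed refinements of compact sets, and the use of a dense directed set of points of countable character. As to Problem 528, spectra are known to be Scott spaces for completely distributive lattices and, more generally, for distributive hypercontinuous lattices \cite[VII-3.8]{CLD}. Jia and Xi \cite{JX} settled the case of frames with countably many \emph{elements}. The necessity of the above condition on $L^{\rm op}$ is due to Chen, Kou, Lyu and Yang \cite{CKL,CKLY}; we prove its sufficiency for countably based $L$. We do not know whether it suffices for all continuous frames.

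Section \ref{basic} provides common lower bounds for pairs of nearby points, and Section \ref{asc} uses them to construct ascending sequences. The main theorem is proved in Section \ref{scott}, where we also test its hypotheses. Section \ref{based} treats countably based spaces. In Section \ref{patch} we pass to patch spaces and extend the Fundamental Theorem of Compact Semilattices, in the form given in \cite{E}, to all web ordered compact pospaces.

In Section \ref{wide} we settle the question, left open in \cite[Section 1]{E}, whether wide web spaces are locally strongly connected. The answer is negative, even for sober, countably based Scott spaces.

\section{Web spaces and complete spaces}\label{basic}

We work in {\sf ZFC} and refer to \cite{CLD} for domain theory. All spaces are $T_0$, and order-theoretical terms refer to the specialization order unless another order is given. For a space $S=(X,\cS)$, we write $\cS^c$ for the lattice of closed sets, and $Y^-$ and $Y^\circ$ for closure and interior. Compactness includes no separation axiom, and irreducible sets are nonempty. The \emph{weak upper topology} $\upsilon P$ of a poset $P$ is generated by the complements of principal ideals.

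We begin with some elementary rules (cf.\ \cite{E09}).

\begin{lemma}\label{web}
Let $S$ be a web space, $U$ an open set, $A$ and $B$ lower sets, and $K$ any subset.
\begin{enumerate}
\item $\up(U\cap A)$ is open.
\item $(A\cap B)^-=A^-\cap B^-$. Dually, the interior operator preserves finite unions of upper sets.
\item $A\cap(\up K)^\circ\subseteq(\up(K\cap A))^\circ$.
\item If $S$ is locally compact, then the subspace $A$ is a locally compact web space.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $y\ge a\in U\cap A$, then $\up(U\cap\dn a)$ is a neighborhood of $a$, hence of $y$, and it is contained in $\up(U\cap A)$.

(2) Let $x\in U\cap A^-\cap B^-$. Since $\up(U\cap\dn x)$ meets $A$, there is an $a\in U\cap A$ below $x$. Then $a\in B^-$, so $\up(U\cap\dn a)$ meets $B$. Thus $U$ meets $A\cap B$.

(3) The open set $\up((\up K)^\circ\cap A)$ is contained in $\up(K\cap A)$.

(4) If $a\in A$ and $K\subseteq U$ is a compact neighborhood of $a$, then $A\cap\up(K\cap\dn a)$ is a compact neighborhood of $a$ in $A$, and it is contained in $\up(U\cap\dn a)$.
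\end{proof}

Recall the strong Choquet game. In round $n$, player I chooses a point $x_n$ and an open set $O_n$ with $x_n\in O_n\subseteq V_{n-1}$, where $V_{-1}=X$. Player II answers with an open set $V_n$ such that $x_n\in V_n\subseteq O_n$. A strategy for II is \emph{compact} if in every play the sets $V_n$ form a neighborhood base of a compact set $Q=\bigcap_nV_n$. It is \emph{convergent} if they always form a neighborhood base of a point. We say that a space is \emph{complete} if II has a compact strategy; these are the \emph{compactly Choquet-complete} spaces of \cite{BGJL}.

We use the following facts from \cite{dB} and \cite[Section 9]{BGJL}. All $G_\delta$-subspaces of locally compact sober spaces are complete. The countably based complete spaces are the \emph{quasi-Polish} spaces; they are sober and admit convergent strategies.

In a play according to a compact strategy, a closed set that meets all $V_n$ must meet $Q$. Hence:
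\begin{itemize}
\item[(c)] a filtered family of closed sets, each meeting all $V_n$, has a common point in $Q$.
\end{itemize}

For open sets $U$ and $V$, write $V\dashv_2U$ if any two points of $V$ have a common lower bound in $U$. This implies $V\subseteq U$. Clearly:
\begin{itemize}
\item[(f)] if $V_{n+1}\dashv_2V_n$ for all $n$, then the closed sets meeting all $V_n$ form a family that is closed under finite intersections.
\end{itemize}

For locally compact spaces, the next lemma can also be obtained from Lawson's joint continuity theorem, as in Luan and Li \cite[Section 3]{LL}. We give a direct argument that covers complete spaces too.

\begin{lemma}\label{pair}
Let $S$ be a web space that is locally compact or complete. Each open neighborhood $U$ of a point $x$ contains an open neighborhood $V\dashv_2U$ of $x$.
\end{lemma}

\begin{proof}
Suppose not. We construct points $x=c_0\ge c_1\ge\cdots$ and open sets $U\supseteq V_0\supseteq V_1\supseteq\cdots$ with $c_n\in V_n$. In the locally compact case, fix a compact neighborhood $K\subseteq U$ of $x$ and let $V_n=K^\circ$ throughout. In the complete case, let the $V_n$ be the answers of a compact strategy to the moves $(c_0,U),(c_1,V_0),(c_2,V_1),\dots$

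Given $c_n$ and $V_n$, the open neighborhood $\up(V_n\cap\dn c_n)$ of $x$ contains points $y_n,z_n$ with no common lower bound in $U$. Choose $c_{n+1}\in V_n\cap\dn c_n$ below $z_n$.

Put $B=\{y_n:n\in\omega\}^-$. The closed sets $B\cap\dn c_n$ descend, and the $n$-th of them meets $V_n$. So each of them meets all $V_m$. By compactness of $K$ or by (c), they have a common point $c\in U$. As $c\in B$, the neighborhood $\up(U\cap\dn c)$ of $c$ contains some $y_n$. But $c\le c_{n+1}\le z_n$, so $y_n$ and $z_n$ have a common lower bound in $U$, a contradiction.
\end{proof}

\begin{corollary}\label{conv}
Every complete web space admits a convergent strategy.
\end{corollary}

\begin{proof}
Let II answer $(x_n,O_n)$ as a compact strategy would answer $(x_n,O_n')$, where $x_n\in O_n'\dashv_2O_n$. Then $V_{n+1}\dashv_2V_n$. By (f) and (c), the closed sets meeting all $V_n$ have a common point $p\in Q$. They include the sets $\dn q$ with $q\in Q$. Hence $Q=\up p$.
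\end{proof}

\begin{example}\label{semi}
Lawson \cite{La70} constructed a compact Hausdorff topological meet-semilattice in which some point has no neighborhood base of subsemilattices (see also \cite[VI-4]{CLD}). Its open upper sets form a locally compact sober space. This is a web space, because $\up(U\cap\dn x)=\{y:x\wedge y\in U\}$. It is not a C-space, since otherwise the subsemilattices $\up u\cap V$, with $V$ an open lower set, would provide neighborhood bases at all points.
\end{example}

\section{Ascending sequences}\label{asc}

The first lemma turns approximate extensions of finite chains into an infinite chain. It does not use the web property and will be applied again in Section \ref{based}.

\begin{lemma}\label{fusion}
Let $S$ admit a convergent strategy. Let $W_0,W_1,\dots$ be open sets, $A$ a set meeting $W_0$, and $\cF$ a family of closed sets covering $A$. Assume:
\begin{itemize}
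\item[(e)] whenever $a_0\le\dots\le a_j$ in $A$ and $a_k\in V_k\cap F_k$, with $V_k$ open and $F_k\in\cF$, there are $a_0'\le\dots\le a_{j+1}'$ in $A$ such that $a_k'\in V_k\cap F_k$ for $k\le j$ and $a_{j+1}'\in W_{j+1}$.
\end{itemize}
Then there is an ascending sequence of points $p_k\in W_k\cap\bigcup\cF$.
\end{lemma}

\begin{proof}
We conduct infinitely many plays against the strategy, opening the $k$-th at stage $k$. After stage $j$ we shall have sets $F_0,\dots,F_j\in\cF$, the latest answers $V_0^j\supseteq\dots\supseteq V_j^j$, and a chain $a_0\le\dots\le a_j$ in $A$ with $a_k\in V_k^j\cap F_k$. The sets $F_k$ are never changed.

At stage $0$, choose $a_0\in A\cap W_0$ and $F_0\ni a_0$, and play $(a_0,W_0)$. At stage $j+1$, obtain $a_0'\le\dots\le a_{j+1}'$ from (e), and choose $F_{j+1}\ni a_{j+1}'$. Put $V_{-1}^{j+1}=X$ and $V_{j+1}^j=W_{j+1}$. For $k=0,\dots,j+1$ in turn, make the move
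\[
(a_k',\ V_k^j\cap V_{k-1}^{j+1})
\]
in the $k$-th play, and call the answer $V_k^{j+1}$. The move is legal, because for $k>0$ we have $a_k'\ge a_{k-1}'\in V_{k-1}^{j+1}$.

The sets $V_k^j$ $(j\ge k)$ form a neighborhood base of a point $p_k\in W_k$. They all meet the closed set $F_k$, so $p_k\in F_k$. Finally, $p_{k+1}\in V_{k+1}^j\subseteq V_k^j$ for all $j>k$, whence $p_k\le p_{k+1}$.
\end{proof}

A locally compact space is not known in advance to be complete. There we shrink compact sets instead of open ones.

\begin{lemma}\label{shrink}
Let $K$ be a compact subset of a web space, $\cV$ an open cover of $K$, and $y\in(\up K)^\circ$. Then some relatively closed subset $K'$ of $K$ lies in a single member of $\cV$ and satisfies $y\in(\up K')^\circ$.
\end{lemma}

\begin{proof}
We may assume that $\cV$ is finite. Take a maximal $\cU\subseteq\cV$ such that $H=K\setminus\bigcup\cU$ satisfies $y\in O=(\up H)^\circ$. As $H\ne\emptyset$, there is a $V\in\cV\setminus\cU$. By maximality, the neighborhood $\up(O\cap\dn y)$ of $y$ is not contained in $\up(H\setminus V)$. So there is a $z\in O\cap\dn y$ outside $\up(H\setminus V)$. Then $K'=H\cap\dn z$ is contained in $V$. By Lemma \ref{web}(3), the set $(\up K')^\circ$ contains $z$, and therefore $y$.
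\end{proof}

The locally compact case of the next result is modeled on the selection argument of He \cite[Section 5]{He} for Scott spaces.

\begin{proposition}\label{seq}
Let $S$ be a web space that is locally compact or complete. Let $A$ be an irreducible lower set, and let $W_0,W_1,\dots$ be open sets meeting $A$. Then there is an ascending sequence of points $p_k\in A\cap W_k$.
\end{proposition}

\begin{proof}
Let $S$ be complete. By Corollary \ref{conv}, it suffices to verify (e) for $\cF=\{\dn a:a\in A\}$. Put $O_{-1}=X$ and $O_k=\up(O_{k-1}\cap V_k\cap F_k)$. By induction, $O_k$ is open and contains $a_k$. Irreducibility gives a point $a_{j+1}'\in A\cap O_j\cap W_{j+1}$. For $k=j,\dots,0$ we can now choose $a_k'\in O_{k-1}\cap V_k\cap F_k$ below $a_{k+1}'$.

Let $S$ be locally compact. By Lemma \ref{web}(4), we may assume $A=X$, so that any two nonempty open sets meet. We construct compact sets $K_k^j$ and nonempty open sets $V_k^j$, for $k\le j$, such that
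\begin{itemize}
\item[(a)] $K_j^j\subseteq W_j$, $\ V_k^j\subseteq\up K_k^j$, and $K_{k+1}^j\subseteq V_k^j$ if $k<j$;
\item[(b)] $K_k^{j+1}$ is relatively closed in $K_k^j$, and $V_k^{j+1}\dashv_2V_k^j$.
\end{itemize}
Start with a compact set $K_0^0\subseteq W_0$ having nonempty interior $V_0^0$.

Suppose stage $j$ is finished. Put $\cV_{-1}=\{X\}$. For $k=0,\dots,j$, let $\cV_k$ consist of all nonempty open sets $V\dashv_2V_k^j$ with the following property: $V\subseteq\up K'$ for some relatively closed $K'\subseteq K_k^j$ that lies in a member of $\cV_{k-1}$. If $\cV_{k-1}$ covers $K_k^j$, then $\cV_k$ covers $V_k^j$, by Lemmas \ref{shrink} and \ref{pair}. By (a) and induction, this happens for all $k\le j$. In particular, $\cV_j\neq\emptyset$.

Choose $V_j^{j+1}\in\cV_j$. Going down from $k=j$, use the definition of $\cV_k$ to choose a relatively closed $K_k^{j+1}\subseteq K_k^j$ and, if $k>0$, a set $V_{k-1}^{j+1}\in\cV_{k-1}$ such that
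\[
V_k^{j+1}\subseteq\up K_k^{j+1}\quad\text{and}\quad K_k^{j+1}\subseteq V_{k-1}^{j+1}.
\]
Finally, take a compact set $K_{j+1}^{j+1}\subseteq V_j^{j+1}\cap W_{j+1}$ with nonempty interior $V_{j+1}^{j+1}$. This completes stage $j+1$.

Let $\cF_k$ be the family of closed sets that meet $V_k^j$ for all $j\ge k$. By (b) and (f), it is closed under finite intersections. By (a), its members meet every $K_k^j$. Compactness of $K_k^k$ yields a point
\[
p_k\in\bigcap_{j\ge k}K_k^j\ \cap\ \bigcap\cF_k .
\]
Then $p_k\in W_k$. Moreover, $p_{k+1}\in K_{k+1}^j\subseteq V_k^j$ for all $j>k$. So $\dn p_{k+1}\in\cF_k$, and $p_k\le p_{k+1}$.
\end{proof}

\section{Web spaces as Scott spaces}\label{scott}

A \emph{thread} is a descending sequence $(V_n)$ of open sets for which there is a least closed set meeting all $V_n$. We call that set the \emph{trace} of the thread. Traces are irreducible: if the union of two closed sets meets all $V_n$, then so does one of them.

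\begin{lemma}\label{thread}
Let $S$ be a web space that is locally compact or complete. If the open sets $W_0,W_1,\dots$ meet an irreducible closed set $C$, then there is a thread $(V_n)$ with $V_n\subseteq W_n$ and $V_n\cap C\ne\emptyset$ for all $n$.
\end{lemma}

\begin{proof}
Put $V_{-1}=X$. Given $V_{n-1}$, choose $x_n\in C\cap W_n\cap V_{n-1}$.

In the complete case, let $V_n$ be the answer of a convergent strategy to $(x_n,W_n\cap V_{n-1})$. The $V_n$ form a neighborhood base of a point $p$, and $\dn p$ is the least closed set meeting them all.

In the locally compact case, Lemma \ref{pair} provides a compact neighborhood $K_n\subseteq W_n\cap V_{n-1}$ of $x_n$ whose interior $V_n$ satisfies $V_n\dashv_2V_{n-1}$. By (f), the closed sets meeting all $V_n$ form a filtered family. By compactness, their intersection meets every $K_n$, hence every $V_{n-1}$.
\end{proof}

\begin{theorem}\label{main}
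Let $S$ be a web space that is locally compact or complete, and let $P$ be its specialization poset. The following conditions are equivalent:
\begin{enumerate}
\item $S$ is a d-space.
\item $S$ is sober.
\item $P$ is a meet-continuous dcpo and $S=\Sigma P$.
\end{enumerate}
If they hold, then each point in the closure of a lower set $A$ is the join of a directed set of joins of ascending sequences in $A$.
\end{theorem}

\begin{proof}
Each of (2) and (3) implies (1). Assume (1). Let $A$ be a lower set and $C$ an irreducible closed subset of $A^-$.

Consider a thread $(V_n)$ whose members meet $C$. Its trace $B$ is contained in $C$, and $(A\cap B)^-=B$ by Lemma \ref{web}(2). Thus $A\cap B$ is an irreducible lower set meeting all $V_n$. Proposition \ref{seq} gives an ascending sequence of points $p_n\in A\cap B\cap V_n$. Its join $g$ belongs to $B$, and $\dn g$ meets all $V_n$. Therefore $B=\dn g$.

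Let $G\subseteq C$ be the set of all points $g$ obtained in this way. Applying Lemma \ref{thread} to constant sequences, we see that every open set meeting $C$ meets $G$. So $G^-=C$.

The set $G$ is directed. Indeed, let $g,g'\in G$ come from threads $(V_n)$ and $(V_n')$. Since $C$ is irreducible, the sets $V_n\cap V_n'$ meet $C$. By Lemma \ref{thread}, there is a $g''\in G$ such that $\dn g''$ meets all $V_n\cap V_n'$. The minimality of traces gives $g,g'\le g''$. As $S$ is a d-space, we conclude that
\[
C=G^-=\dn\bigvee G .
\]

Taking $A=C$ proves (2). Taking $C=\dn x$ for $x\in A^-$ proves the last assertion of the theorem. In particular, every Scott closed set is closed, so $S=\Sigma P$. Since $\Sigma P$ is a web space, $P$ is meet-continuous.
\end{proof}

The spectrum functor is a duality between continuous frames and locally compact sober spaces \cite[V-5]{CLD}. Under it, coframes correspond to web spaces. So we obtain the following extension of \cite[Corollary 3.4]{E}, which also contains the sobriety theorem of \cite{He}.

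\begin{corollary}\label{dual}
For a space $S$, the following conditions are equivalent:
\begin{enumerate}
\item $S$ is a locally compact web d-space.
\item $S$ is a locally compact sober web space.
\item $S$ is locally compact and is the Scott space of a meet-continuous dcpo.
\item $S$ is homeomorphic to the spectrum of a continuous frame that is a coframe.
\end{enumerate}
The category of meet-continuous dcpos with locally compact Scott space and Scott continuous maps is dual to the category of those continuous frames that are coframes, with frame homomorphisms.
\end{corollary}

By Example \ref{semi}, this class properly contains the sober C-spaces. The web hypothesis cannot be omitted from Theorem \ref{main}: the Euclidean unit interval is not a Scott space, and there are locally compact Scott spaces that are not sober \cite{He2}. Theorem \ref{ex} will show that sobriety cannot replace the hypothesis ``locally compact or complete'', even for wide web spaces. Two further limits are marked by the next examples.

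\begin{example}
Local compactness cannot be weakened to core compactness. Chen found a meet-continuous dcpo whose Scott space is core compact but not sober (see the account in \cite[Section 1]{He}). Take in it an irreducible closed set $C$ with no generic point. Adjoin a point $\top$ to $C$ and to each nonempty relatively open subset of $C$. The resulting d-space has the same frame of open sets as $C$, so it is a core compact web space. The set $\{\top\}$ is Scott open but not open.
\end{example}

\begin{example}\label{two}
The two steps in the description of closures cannot be merged. Let $S$ be the web space of Example \ref{semi}. Choose an open set $U$ and an $x\in U$ such that $x\notin(\up u)^\circ$ for all $u\in U$. By Lemma \ref{web}(2), $x\notin(\up F)^\circ$ for all finite $F\subseteq U$. The product of $S$ with the Scott space of the power set of $U$ is a locally compact sober web space. In it, the lower set
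\[
A=\{(y,F):F\subseteq U\text{ finite},\ y\notin\up F\}
\]
has $(x,U)$ in its closure.

No directed $D\subseteq A$ has $(x,U)$ in its closure. Such a $D$ would contain a pair $(u,F)$ with $u\in U$, and also a pair $(y,G)$ with $u\in G$. A common upper bound $(z,H)$ would satisfy $z\ge u\in H$, so it could not lie in $A$.

It follows that $A\cap\dn(x,U)$ is an irreducible, locally compact web space with no dense directed subset. In arbitrary C-spaces, irreducible closed sets are closures of directed sets \cite[Theorem 3.3(4)]{E}. For locally compact web spaces, this holds in d-spaces but not in general.
\end{example}

\section{Countably based Scott spaces}\label{based}

For quasi-Polish spaces we can remove the web hypothesis and obtain a full characterization. The implication (1)$\Rightarrow$(2) below follows Chen, Kou and Lyu \cite{CKL}, and the proof of (2)$\Rightarrow$(3) adapts He's proof of (1)$\Rightarrow$(3) in \cite[Lemma 3.1]{He}. The essential step is (3)$\Rightarrow$(4).

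\begin{theorem}\label{count}
For a quasi-Polish space $S=(X,\cS)$ with specialization poset $P$, the following conditions are equivalent:
\begin{enumerate}
\item $S=\Sigma P$.
\item $\sigma(\cS^c)=\upsilon(\cS^c)$.
\item If a sequence $(x_n)$ converges to $x$, then each open neighborhood of $x$ contains a point that lies below $x_n$ for infinitely many $n$.
\item Each point in the closure of a lower set $A$ lies below the join of an ascending sequence in $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Being sober, $S$ is a d-space. So (4) implies (1).

(1)$\Rightarrow$(2): We recall why $\Sigma(P\times P')=\Sigma P\times\Sigma P'$ when both factors are first countable. Let $O$ be Scott open and $(x_n,y_n)\to(x,y)\in O$ in the product topology. For some $N$, the compact set $K=\{x\}\cup\{x_n:n\ge N\}$ satisfies $K\times\{y\}\subseteq O$. By compactness, $\{q:K\times\{q\}\subseteq O\}$ is Scott open. Hence $(x_n,y_n)\in O$ for large $n$, as required.

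Consequently, the maps $(y_1,\dots,y_r)\mapsto\dn y_1\cup\dots\cup\dn y_r$ from $S^r$ to $\Sigma(\cS^c)$ are continuous. Let $C\in\cO\in\sigma(\cS^c)$. There are $x_1,\dots,x_r\in C$ with $\dn x_1\cup\dots\cup\dn x_r\in\cO$. By continuity, there are open sets $U_i\ni x_i$ such that every closed set meeting all $U_i$ belongs to $\cO$. These closed sets form a $\upsilon$-open neighborhood of $C$. The inclusion $\upsilon\subseteq\sigma$ holds in every poset.

(2)$\Rightarrow$(3): Suppose that $x_n\to x\in U\in\cS$, and that each point of $U$ lies below $x_n$ for only finitely many $n$. We may assume $x\not\le x_n$ for all $n$. Put
\[
\cA=\{B\in\cS^c:B\subseteq\dn x_n\cup(X\setminus U)\text{ for some }n\}.
\]
This lower set is Scott closed. Indeed, consider a directed subfamily, one of whose members contains a point $u\in U$. For the members containing $u$, only finitely many $n$ can serve. So one $n$ serves for all members, and hence for the closure of their union. If no member meets $U$, any $n$ serves. Now $\cA$ contains all $\dn x_n$ but not their $\upsilon$-limit $\dn x$. Thus (2) fails.

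(3)$\Rightarrow$(4): Let $x\in A^-$. Choose a descending open neighborhood base $(W_n)$ at $x$ and points $e_m\in A\cap W_m$. We may replace $A$ by $\bigcup_m\dn e_m$. Fix a countable base $\cB$ of $S$.

A \emph{pattern} is a finite sequence $((U_0,m_0),\dots,(U_j,m_j))$ in $\cB\times\omega$. A chain $a_0\le\dots\le a_j$ \emph{realizes} it if $a_k\in U_k\cap\dn e_{m_k}$ for all $k$. Let $\Pi$ be the countable set of patterns. For $a\in A$, let $t(a)\subseteq\Pi$ be the set of patterns realized by chains in $\dn a$. The map $t$ is isotone. In the compact metrizable space $2^\Pi$, form the nonempty closed set
\[
\cL=\bigcap_n\,t[A\cap W_n]^- .
\]
It contains the intersection of each of its nonempty chains. So it has a member $t_0$ that is minimal under inclusion. Choose $b_n\in A\cap W_n$ with $t(b_n)\to t_0$.

Repeated use of (3) gives infinite sets $N_0\supseteq N_1\supseteq\cdots$ and points $u_l\in W_l$ with $u_l\le b_n$ for all $n\in N_l$. Then $u_l\in A$ and $t(u_l)\subseteq t_0$. Every cluster point of the sequence $(t(u_l))$ belongs to $\cL$ and is a subset of $t_0$, so it equals $t_0$. Therefore $t(u_l)\to t_0$.

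Put $A'=\bigcup_l\dn u_l$. A pattern realized by a chain in $A'$ belongs to $t_0$, so it is realized in $\dn u_l$ for all large $l$. This proves (e) for the set $A'$ and the family $\cF=\{\dn e_m:m\in\omega\}$: shrink the given sets $V_k$ to basic neighborhoods of the $a_k$, realize the resulting pattern below some $u_l$ with $l>j$, and put $a_{j+1}'=u_l$. Lemma \ref{fusion} now yields an ascending sequence of points $p_k\in A\cap W_k$. Its join lies in every $W_k$, hence above $x$.
\end{proof}

The spectrum of a countably based continuous frame $L$ is quasi-Polish, and its lattice of closed sets is isomorphic to $L^{\rm op}$. This solves \cite[Problem 528]{LM} in the countably based case.

\begin{corollary}\label{LM}
The spectrum of a countably based continuous frame $L$ carries the Scott topology if and only if $\sigma(L^{\rm op})=\upsilon(L^{\rm op})$.
\end{corollary}

Theorem \ref{count} does not extend as it stands to all locally compact sober spaces. The space $\beta\omega$ satisfies (3) but not (1), and the product space in Example \ref{two} satisfies (1) but not (4). Only the implication (2)$\Rightarrow$(1) might survive, and we leave it open.

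\section{Meet-continuous dcpos as pospaces}\label{patch}

We recall some terminology from \cite{E}. An \emph{ordered space} $T=(P,\cT)$ is a poset with a topology. Its open upper sets form the \emph{upper space} $\UT$. One calls $T$
\begin{itemize}
\item[--] \emph{$T_1$-ordered} if all $\up x$ and $\dn x$ are closed, and a \emph{pospace} if the order is closed,
\item[--] \emph{strongly convex} if the open upper sets and the open lower sets generate $\cT$,
\item[--] \emph{hyperconvex} if the sets $U\setminus\up F$, with $U$ an open upper set and $F$ finite, form a base,
\item[--] \emph{mc-ordered} if every directed set has a join and converges to it,
\item[--] \emph{web ordered} if up-closures of open sets are open and each point $x$ has a base of neighborhoods $N$ with $N\subseteq\up(N\cap\dn x)$.
\end{itemize}
The \emph{weak patch space} of a space arises by declaring the sets $\up x$ closed. The weak patch space of $\Sigma P$ is the \emph{Lawson space} $\Lambda P$, and its upper space is $\Sigma P$ \cite[III-1.6]{CLD}. A hyperconvex $T_1$-ordered space is the weak patch space of its upper space. We use two results from \cite[Proposition 2.1 and Theorem 2.4]{E}:
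\begin{itemize}
\item[(p1)] A strongly convex $T_1$-ordered space is web ordered iff its upper space is a web space.
\item[(p2)] The weak patch space of a web space $S$ is hyperconvex, web ordered and $T_1$-ordered, and its upper space is $S$.
\end{itemize}

\begin{theorem}\label{lawson}
Let $T$ be an ordered space whose upper space is locally compact or complete. The following conditions are equivalent:
\begin{enumerate}
\item $T$ is the Lawson space of a meet-continuous dcpo.
\item $T$ is the weak patch space of a sober web space.
\item $T$ is hyperconvex, mc-ordered, web ordered and $T_1$-ordered.
\end{enumerate}
If $\UT$ is quasi-Polish, then $T$ is the Lawson space of a dcpo iff $T$ is hyperconvex and $T_1$-ordered and $\UT$ satisfies condition {\rm(3)} of Theorem \ref{count}.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2): The web d-space $\UT=\Sigma P$ is sober by Theorem \ref{main}.

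(2)$\Rightarrow$(3): In view of (p2), only monotone convergence needs proof. A directed set $D$ has a join, since sober spaces are d-spaces. If $\bigvee D\in U\setminus\up F$ with $U$ an open upper set, then $D$ is eventually in $U$ and never in $\up F$.

(3)$\Rightarrow$(1): By (p1), $\UT$ is a web space. It is a d-space because $T$ is mc-ordered. By Theorem \ref{main}, $P$ is a meet-continuous dcpo and $\UT=\Sigma P$. Hyperconvexity gives $T=\Lambda P$.

The last assertion follows in the same way from Theorem \ref{count}.
\end{proof}

When $\UT$ is a locally compact \emph{wide} web space, the equivalence of (1) and (2) is the characterization of Lawson spaces of continuous domains as fan spaces with sober upper space \cite[Theorem 6.2]{E}.

We turn to compact pospaces. They are strongly convex, and their order is determined by the continuous isotone maps into $[0,1]$. Passing to the upper space is a bijection between compact pospaces and stably compact spaces; its inverse joins a topology with its cocompact topology \cite[VI-1, VI-6]{CLD}. By \cite[Proposition 7.4]{E}, the \emph{locally filtered} compact pospaces are the compact Lawson spaces of continuous domains. Here is the corresponding result for all web ordered ones.

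\begin{theorem}\label{compact}
For an ordered space $T=(P,\cT)$, the following conditions are equivalent:
\begin{enumerate}
\item $T$ is a web ordered compact pospace.
\item $P$ is a meet-continuous dcpo, $\Sigma P$ is stably compact, and $\cT$ is the join of $\sigma P$ and its cocompact topology.
\item $T$ is a clopen upper set in a compact pospace that is the Lawson space of a meet-continuous dcpo.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Leftrightarrow$(2) follows from the facts just recalled, (p1) and Theorem \ref{main}.

(3)$\Rightarrow$(1): $T$ is a compact pospace, and $\UT$ is an open subspace of a web space. Apply (p1).

(1)$\Rightarrow$(3): Choose continuous isotone maps $f_i:T\to[0,1]$ $(i\in I)$ that determine the order, with $f_i\equiv1$ for at least two indices. Let $H$ be the one-point compactification, by a point $\bot$, of $I\times(0,1]$ with $I$ discrete. Let $\widehat T$ be the topological sum of $H$ and $T$. Extend the order of $P$ by making $\bot$ least and putting
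\[
(i,s)\le(i,t)\Leftrightarrow s\le t,\qquad (i,t)\le y\Leftrightarrow t\le f_i(y)\quad(y\in P),
\]
with no other relations. Then $T$ is a clopen upper set in the compact Hausdorff space $\widehat T$. Each $\up(i,s)$ is closed, and
\begin{equation}\label{cap}
\up(i,t)=\bigcap_{0<s<t}\up(i,s).
\end{equation}
The order is closed. To see this, let $(x,y)$ be a limit of pairs $x_\nu\le y_\nu$. If $x=\bot$ or $x\in P$, then clearly $x\le y$. If $x=(i,t)$, then for each $s<t$ we eventually have $y_\nu\in\up(i,s)$, and \eqref{cap} applies.

For $0<s<1$, the set
\[
E(i,s)=\{(i,t):t>s\}\cup\{y\in P:f_i(y)>s\}
\]
is an open upper set contained in $\up(i,s)$. An open neighborhood of $(i,t)$ contains some $(i,s)$ with $s<t$, so the upper space of $\widehat T$ satisfies the web condition at $(i,t)$. The condition is trivial at $\bot$, and at points of $P$ it is inherited from $\UT$. By Theorem \ref{main}, this upper space is the Scott space of a meet-continuous dcpo $\widehat P$.

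The Lawson topology of $\widehat P$ is thus coarser than the compact topology of $\widehat T$. The two agree once we know that the former is Hausdorff. For this it suffices to find, given $x\not\le y$, a pair $(i,s)$ with $x\in E(i,s)$ and $y\notin\up(i,s)$. If $x=(i,t)$, use \eqref{cap}. If $x,y\in P$, choose $i$ and $s$ with $f_i(y)<s<f_i(x)$. If $x\in P$ and $y\in H$, take $s=\frac12$ and an index $i$ with $f_i\equiv1$ and $y\notin\{i\}\times(0,1]$.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item A poset carries at most one topology that makes it a web ordered compact pospace.
\item There is a meet-continuous dcpo that is not continuous, although its Lawson space is a compact pospace.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) is immediate from condition (2) of Theorem \ref{compact}. For (2), apply condition (3) to the semilattice of Example \ref{semi}. If the resulting dcpo were continuous, its Scott space and all open subspaces of it would be C-spaces.
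\end{proof}

Part (1) extends Lawson's theorem \cite{La73} from semilattices to posets. Part (2) shows that the stability hypothesis in \cite[Theorem 6.2(2)]{E} cannot be traded for compactness; for the non-compact Hausdorff case, compare \cite{KLL}.

\section{Wide web spaces and local strong connectedness}\label{wide}

A space is \emph{locally strongly connected} if each point has a base of filtered (that is, down-directed) neighborhoods. Such a space is a wide web space. Ern\'e \cite[Section 1]{E} asked whether the converse holds. A different question of Ern\'e, on the gap between lower bounds for sets of bounded size and for all finite sets, was answered by Luan and Li \cite{LL}; their example is not a wide web space.

Our construction charges a unit cost for forming a lower bound and lets that cost become negligible along the coordinates of a product.

\begin{theorem}\label{ex}
There are wide web spaces $S_0\subseteq S$, both sober and countably based, in which no point has a base of filtered neighborhoods. Moreover:
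\begin{enumerate}
\item $S$ is quasi-Polish and is the Scott space of a meet-continuous dcpo.
\item $S_0$ is countable and does not carry the Scott topology.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathbb N=\{1,2,\dots\}$ and $R=\mathbb N^2\cup\{(0,0)\}$, ordered by
\[
(c,k)<(c',k')\ \Leftrightarrow\ c>c'\text{ and }k>k'.
\]
The greatest element is $\top=(0,0)$. Call $h(c,k)=c$ the \emph{depth} of $(c,k)$. We need three properties:
\begin{itemize}
\item[(r1)] Each $\up q$ is finite, but infinitely many elements have depth $1$.
\item[(r2)] A finite set of elements of depth at most $d$ has a lower bound of depth at most $d+1$.
\item[(r3)] A filtered set of bounded depth has a least element, namely one of maximal depth.
\end{itemize}
Let $P=\{x\in R^{\mathbb N}:h(x_m)/m\to0\}$, ordered coordinatewise. For $x\in P$, $M\in\mathbb N$ and rational $\delta>0$, put
\[
V(x,M,\delta)=\{y\in P:\ y_m\ge x_m\text{ for }m<M,\ \ h(y_m)\le\delta m\text{ for }m\ge M\}.
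\]
There are countably many such sets, and they are upper sets. For given $x$ and $\delta$, we have $x\in V(x,M,\delta)$ for all large $M$. If $y\in V(x,M,\delta)$, $M'\ge M$ and $\delta'\le\delta$, then $V(y,M',\delta')\subseteq V(x,M,\delta)$. So these sets form a base for a space $S$ with specialization poset $P$, and those sets $V(x,M,\delta)$ that contain $x$ form a neighborhood base at $x$. Let $S_0$ be the countable subspace of all $x$ with $x_m=\top$ for almost all $m$. It is an upper set in $S$.

\emph{Both spaces are wide web spaces.} Given a neighborhood $U$ of $x$, choose $\delta$ and $M\ge1/\delta$ with $x\in V(x,M,\delta)$ and $V(x,M,2\delta)\subseteq U$. Let $F\subseteq V(x,M,\delta)$ be finite and nonempty. Put $z_m=x_m$ for $m<M$. For $m\ge M$, use (r2) to choose a lower bound $z_m$ of $\{y_m:y\in F\}$ with
\[
h(z_m)\le1+\max_{y\in F}h(y_m)\le1+\delta m\le2\delta m,
\]
taking $z_m=\top$ whenever possible. Then $z\in P$, and $z$ is a lower bound of $F$ in $V(x,M,2\delta)$. If $F\subseteq S_0$, then $z\in S_0$.

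\emph{No point has a base of filtered neighborhoods.} Work in either space, and let $x\in V(x,M_0,1)$. Suppose that a filtered set $D\subseteq V(x,M_0,1)$ contains a basic neighborhood $V(x,M,\delta)$ of $x$. Fix $m\ge\max\{M_0,M,1/\delta\}$. Replacing $x_m$ by any element of depth $1$ gives a point of $D$. So the $m$-th projection of $D$ is a filtered set of depth at most $m$ that contains all elements of depth $1$. This contradicts (r3) and (r1).

\emph{$S$ is a d-space.} By (r1), the coordinates of a directed set $D$ have maxima, and these form the join $s\in P$ of $D$. Let $s\in V(s,M,\delta)$. Pick $d\in D$ and $M'\ge M$ with $h(d_m)\le\delta m$ for $m\ge M'$. Some $d'\ge d$ in $D$ agrees with $s$ at all $m<M'$. Then $d'\in V(s,M,\delta)$.

\emph{$S$ is complete.} Let II answer the $n$-th move $(x^n,O_n)$ by a neighborhood $V_n=V(x^n,M_n,\delta_n)\subseteq O_n$ of $x^n$ with $M_n>n$ and $\delta_n\le1/(n+1)$. For $n\ge m$ we have $x^{n+1}_m\ge x^n_m$, so by (r1) each coordinate becomes constant. The limit $s$ satisfies the inequalities defining every $V_n$. Hence $s\in P$ and $s\in\bigcap_nV_n$.

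Let $s\in V(s,M,\delta)$. Choose $n$ with $\delta_n\le\delta$, and put $M'=\max\{M,M_n\}$. For large $n'$ we have $M_{n'}\ge M'$, and $x^{n'}$ agrees with $s$ at all $m<M'$. Since also $V_{n'}\subseteq V_n$, we get $V_{n'}\subseteq V(s,M',\delta)\subseteq V(s,M,\delta)$. So the strategy is convergent.

Thus $S$ is quasi-Polish, and Theorem \ref{main} gives (1).

The closure in $S$ of an irreducible closed subset of $S_0$ has a generic point. That point lies in $S_0$, because $S_0$ is an upper set. So $S_0$ is sober. Its principal filters are finite, so all its upper sets are Scott open. But the singleton of the greatest element is not open. This proves (2).
\end{proof}

\end{document}
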